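\documentclass[letterpaper]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\LARGE $\vartheta$-functions and a Lefschetz theorem\\[4pt] on symplectic nilmanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,\omega)$ be a compact $2n$-dimensional nilmanifold with an integral invariant symplectic form. The sections of the $k$-th power of a prequantum line bundle form $N_k=k^n\vol(M)$ copies of one irreducible representation. A smooth vector of this representation therefore gives $N_k$ sections, its $\vartheta$-functions. For the Kodaira--Thurston manifold these were constructed by Kirwin and Uribe.

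We prove that for every $M$ and every $k\geq3$ the $\vartheta$-functions of a suitable vector embed $M$ in $\CP^{N_k-1}$. Above an explicit level, the vector can be chosen so that the squared norms of its $\vartheta$-functions have constant sum and the Fubini--Study form pulls back to exactly $k\omega$. For all two-step nilmanifolds, and for all nilmanifolds of dimension at most six, this stronger statement holds for every $k\geq3$. The bound $3$ is optimal.
\end{abstract}

\section{Introduction}

The classical $\vartheta$-functions have two basic properties. They are the images of a single vector under the maps which decompose a representation of the Heisenberg group, and from level three on they embed the torus in projective space. Kirwin and Uribe \cite{KU} carried the first property over to the Kodaira--Thurston manifold. Their main theorem provides $4k^2$ periodizing maps which split the sections of the $k$-th power of a line bundle into irreducible subspaces.

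The purpose of this paper is to add the second property, on all symplectic nilmanifolds. We also obtain something which holomorphic $\vartheta$-functions cannot give even on a torus: embeddings which preserve the symplectic form with no error term.

\subsection{Main results}

Throughout, $G$ is a simply connected nilpotent Lie group of dimension $2n$ and step $c$, with Lie algebra $\g$ and a lattice $\Gamma$. We fix a left-invariant symplectic form $\omega$ whose class on $M=\Gamma\backslash G$ is integral, and a Hermitian line bundle $\ell\to M$ with a connection of curvature $-2\pi i\omega$. Integrals over $M$ and $G$ use the measure $\omega^n/n!$. We write $e(t)=e^{2\pi it}$ and
\[
N_k=k^n\vol(M),\qquad k=1,2,\dots.
\]

A central extension $K$ of $G$ by the circle acts on $L^2(M,\ell^{\otimes k})$. It has a unique irreducible unitary representation $V_k$ in which the circle acts with weight $k$. Our starting point is the following form of \cite[Theorem 1.1]{KU}, which is due to Moore and Wolf \cite{MW}.

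\begin{theorem}[Moore--Wolf]\label{thm:decomp}
There are $K$-equivariant isometries $\theta_k^j:V_k\to L^2(M,\ell^{\otimes k})$, $j=1,\dots,N_k$, such that $L^2(M,\ell^{\otimes k})$ is the orthogonal sum of their images.
\end{theorem}

We call a nonzero smooth vector $\psi\in V_k^\infty$ a \emph{window}, and the sections $\theta_k^j\psi$ its \emph{$\vartheta$-functions}. If they have no common zero, they define a map
\[
\Phi_\psi=[\theta_k^1\psi:\dots:\theta_k^{N_k}\psi]:M\to\CP^{N_k-1}.
\]
Another choice of the $\theta^j_k$ changes $\Phi_\psi$ by a unitary transformation. Our first result is a Lefschetz theorem with no hypothesis on $M$.

\begin{theorem}\label{thm:lefschetz}
For every $k\geq3$ there is a window $\psi\in V_k^\infty$ such that $\Phi_\psi$ is an embedding. Whenever $N_k\geq2n+2$, such windows form an open dense subset of $V_k^\infty$.
\end{theorem}

The inequality $N_k\geq 2n+2$ holds if $n\geq2$ and $k\geq3$, and also if $n\geq3$ and $k\geq2$.

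Let $\omega_{FS}$ be the Fubini--Study form which gives a line area one. We say that a unit window $\psi$ is \emph{perfect} if, at every point of $M$,
\begin{equation}\label{eqn:perfect}
\sum_j|\theta_k^j\psi|^2=k^n\qquad\text{and}\qquad\sum_j\langle\nabla\theta_k^j\psi,\theta_k^j\psi\rangle=0 .
\end{equation}
Then $\ell^{\otimes k}$, with its metric and its connection, is the pullback of the hyperplane bundle by $\Phi_\psi$. In particular
\[
\Phi_\psi^*\,\omega_{FS}=k\omega .
\]

To state the main theorem, consider complete flags $0=\g_0\subset\dots\subset\g_{2n}=\g$ of ideals which are rational with respect to $\Gamma$. Symplectic Gram--Schmidt elimination along such a flag produces $n$ positive numbers, its \emph{pivots} (Section \ref{subsec:flags}). Let $\delta(M)>0$ be the supremum, over all flags, of the smallest pivot. A flag is \emph{self-dual} if $\g_i^\perp=\g_{2n-i}$ for all $i$, where $\perp$ refers to $\omega$.

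\begin{theorem}\label{thm:main}
There is a perfect window $\psi\in V_k^\infty$ for which $\Phi_\psi$ is an embedding in each of the following cases:
\begin{enumerate}
\item $M$ is arbitrary and $k>(c+1)/\delta(M)$;
\item $M$ has a self-dual flag and $k\geq3$.
\end{enumerate}
A self-dual flag exists if $c\leq2$, if $\dim M\leq6$, or if $\omega$ is rational and homogeneous for a rational positive grading of $\g$.
\end{theorem}

The first identity in \eqref{eqn:perfect} alone can be achieved as soon as $k>1/\delta(M)$, and for all $k\geq2$ if there is a self-dual flag.

The number $3$ cannot be lowered in Theorem \ref{thm:lefschetz} or in Theorem \ref{thm:main}: if $\dim M=4$ and $\vol(M)=1$, no window of level two gives an embedding (Lemma \ref{lemma:sharp}). The line bundle used in \cite{KU} has twice the class of a form of volume one, and for it we obtain a complete answer.

\begin{corollary}\label{cor:KT}
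Consider the $4k^2$ periodizing maps of \cite{KU} on the Kodaira--Thurston manifold. For every $k\geq2$ there is a perfect window whose $\vartheta$-functions give an embedding in $\CP^{4k^2-1}$. For $k=1$ no window gives an embedding.
\end{corollary}

\paragraph{Example}
Let $M$ be the Kodaira--Thurston manifold, with $\omega=dx\wedge dz+dy\wedge dt$ of volume one. The set
\[
B_k=\{(q,r)\in\R^2:\ k(q-\tfrac12)\in\Z,\ k(r-\tfrac12q^2)\in\Z\}
\]
is a union of $k^2$ cosets $O$ of $\Z^2$. Let $k\geq3$, and let $f$ be the square root of a slightly smoothed hat function $k\max(1-k|x|,0)$, as in Lemma \ref{lemma:profile}. The locally finite sums
\begin{equation}\label{eqn:example}
\begin{split}
\vartheta^O(x,y,z,t)=\sum_{(q,r)\in O}&f(q+x)\,f\big(r+t-\tfrac12(q+x)^2\big)\\
&\times e\big(k[yr-z(q+x)-\tfrac12y(q+x)^2]\big)
\end{split}
\end{equation}
satisfy $\sum_O|\vartheta^O|^2=k^2$. They define an embedding $M\to\CP^{k^2-1}$ which pulls $\omega_{FS}$ back to $k\omega$.\hfill$\square$

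\paragraph{Remark}
We do not know whether perfect windows exist for all $k\geq3$ on every symplectic nilmanifold. Theorem \ref{thm:main} leaves finitely many levels undecided on each $M$ without a self-dual flag. Such a flag contains a Lagrangian ideal, and from dimension eight on a nilpotent symplectic Lie algebra need not have one \cite{BC}.\hfill$\square$

\subsection{The classical theory and its generalizations}

On a polarized abelian variety, the holomorphic $\vartheta$-functions belong to a Gaussian window, and the theorem of Lefschetz says that they give an embedding for $k\geq3$ \cite{Mumford}. This window is never perfect, since a flat torus has no holomorphic isometric immersion in a projective space \cite{Calabi}.

The closest earlier results are those of Egorov \cite{Egorov1,Egorov2}. From products of Jacobi $\vartheta$-functions he built embeddings of the Kodaira--Thurston manifold for $k\geq3$, and of $T^2$-bundles over $T^2$ with zero Euler class for $k\geq3$ or $k\geq4$, depending on the monodromy. He showed that the induced form is symplectic and cohomologous to $k\omega$, and he related his functions to those of \cite{KU} with a Gaussian window. In dimension two, maps from the torus to projective space which induce a constant form were studied in band theory by Varjas, Abouelkomsan, Yang and Bergholtz \cite{VAYB}, who found that three homogeneous coordinates suffice and two do not.

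Several of our tools come from time-frequency analysis. Orthogonality is obtained from small supports and partitions of unity as in Daubechies, Grossmann and Meyer \cite{DGM}, and the moment conditions which we impose are those of Strang and Fix \cite{SF}. For nilpotent groups, Gr\"ochenig and Rottensteiner \cite{GR} and Oussa \cite{Oussa} constructed orthonormal bases in orbits of characteristic functions, and B\'edos, Enstad and van Velthoven \cite{BEV} found smooth vectors whose orbit under a given lattice is a Riesz sequence. Our problem requires a smooth vector which is orthonormal under all conjugates of the lattice at once, and which satisfies a first-order condition as well.

\subsection{Quantization}

Every compact integral symplectic manifold has a form-preserving embedding in a projective space, by results of Tischler \cite{Tischler} and Gromov \cite{Gromov}. Those constructions are free to use arbitrary sections, whereas here a single vector determines all $N_k$ of them.

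Almost K\"ahler quantization uses instead the low eigensections of a Laplacian. These give embeddings for large $k$ which are asymptotically symplectic \cite{BU,MM}. In \cite{KU} they are identified with the $\vartheta$-functions of a ground state. The windows which we construct are not ground states. They give spaces of sections of the same dimension $N_k$, for which the asymptotic identities hold exactly.

\subsection{Summary}

Section \ref{sec:prelim} describes the prequantum bundle and the pivots. In Section \ref{sec:rep1} we recall the decomposition of $L^2(M,\ell^{\otimes k})$ and treat generic windows. Section \ref{sec:rep2} constructs realizations of $V_k$ on $L^2(\R^n)$ which are adapted to a flag. In Section \ref{sec:perfect} we show that suitable product functions in these realizations give perfect windows and separate points. The Appendix constructs self-dual flags.

\section{Preliminaries}\label{sec:prelim}

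\subsection{Prequantum bundles}

Let $\gt=\g\oplus\R U$ be the central extension in which the bracket of $A,B\in\g$ is $[A,B]-\omega(A,B)U$. Its center is $\R U$, because $\omega$ is nondegenerate. Let $\widetilde G$ be the corresponding simply connected group, and put $K=\widetilde G/\exp(\Z U)$. The center $K_0$ of $K$ is a circle. The left-invariant form $\beta$ with $\beta(U)=1$ and $\beta|_\g=0$ is a connection on $K\to G$, with $d\beta=\omega$.

Let $P$ be the unit circle bundle of $\ell^*$. Since $G$ is simply connected, the pullback of $P$ to $G$ is isomorphic to $(K,\beta)$. Deck transformations preserve the connection and cover left translations, so they are left translations of $K$. Thus $\Gamma$ lifts to a subgroup of $K$, which we also call $\Gamma$, and $P=\Gamma\backslash K$.

Sections of $\ell^{\otimes k}$ are functions $s$ on $P$ with $s(x\exp tU)=e(kt)s(x)$. The covariant derivative along $Y\in\g$ is the left-invariant vector field $Y^L$, and $K$ acts by right translation.

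\subsection{Flags and pivots}\label{subsec:flags}

\begin{definition}
A basis $E_1,\dots,E_{2n}$ of $\g$ is \textbf{paired} if
\begin{enumerate}
\item each $\g_i=\operatorname{span}\{E_1,\dots,E_i\}$ is an ideal, and
\item the indices split into pairs $a_l<b_l$, where $a_1<\dots<a_n$, such that $p_l:=\omega(E_{a_l},E_{b_l})>0$, and $\omega(E_i,E_j)=0$ unless $\{i,j\}$ is a pair.
\end{enumerate}
The numbers $p_1,\dots,p_n$ are the \textbf{pivots}.
\end{definition}

Let $K_i\subset K$ be the preimage of $\exp\g_i$. Let $y_i:K_i\to\R$ be the homomorphism with kernel $K_{i-1}$ and $y_i(\exp tE_i)=t$. Nilpotency gives $[\g,\g_i]\subset\g_{i-1}$, so $y_i$ is invariant under conjugation by $K$. Hence so is the set
\begin{equation}\label{eqn:S}
S=\bigcup_{i=1}^{2n}\{g\in K_i:\ y_i(g)\in\Z\setminus\{0\}\}.
\end{equation}
We say that the basis is \emph{adapted} to $\Gamma$ if $y_i(\Gamma\cap K_i)=\Z$ for all $i$. In that case $S$ contains every conjugate of every element of $\Gamma\setminus\{1\}$.

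Every complete flag of rational ideals comes from an adapted paired basis. To see this, start with a Malcev basis of $\Gamma$ through the flag \cite[Chap. 5]{CG}. Let $b$ be the least index with $\omega(E_1,E_b)\neq0$. Add multiples of $E_1$ and $E_b$ to the other $E_j$ to make them $\omega$-orthogonal to both. For $j<b$ only $E_1$ is needed, so the flag and the $y_j$ do not change. Repeat with the remaining vectors, and finally adjust signs. We define $\delta(M)$ as the supremum of $\min_lp_l$ over all adapted paired bases.

\begin{lemma}\label{lemma:integer}
For an adapted paired basis whose flag is self-dual, $(a_l,b_l)=(l,2n+1-l)$ and the pivots are integers. In particular $\delta(M)\geq1$.
\end{lemma}

\begin{proof}
Self-duality gives $a_l+b_l\geq2n+1$, and summing over $l$ forces equality. Hence $(a_l,b_l)=(l,2n+1-l)$. Write $l'=b_l$. Choose $A\in E_l+\g_{l-1}$ and $B\in E_{l'}+\g_{l'-1}$ whose exponentials in $G$ lie in the lattice. Since $\g_{l-1}\perp\g_{l'}$ and $\g_l\perp\g_{l'-1}$, we have $\omega(A,B)=p_l$. For the same reason, and because $\omega$ is closed,
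\[
\omega([A,B],Y)=-\omega([B,Y],A)-\omega([Y,A],B)=0\qquad(Y\in\g).
\]
So $\exp A$ and $\exp B$ commute in $G$. Their lifts in $\Gamma\subset K$ then commute, while their commutator is $\exp(-p_lU)$. Thus $p_l\in\Z$.
\end{proof}

\subparagraph{Convention:} Replacing $(\omega,\ell)$ by $(k\omega,\ell^{\otimes k})$ turns level $k$ into level one. It multiplies the pivots by $k$ and the measure by $k^n$, and it does not affect $\Phi_\psi$ or the property of being perfect. Unless $k$ is mentioned, we therefore work at level one and write $V$, $\theta^j$ and $N=\vol(M)$.

\section{Representation theory of $K$ (Part I): periodizing maps}\label{sec:rep1}

We use the following facts from the orbit method and from \cite{MW}; see also \cite[Sec. 4.5]{CG}. Since $\omega$ is nondegenerate, the coadjoint action of $G$ on the hyperplane
\[
\Omega=\{\xi\in\gt^*:\xi(U)=1\}
\]
is simply transitive. There is a unique irreducible unitary representation $(\pi,V)$ of $K$ with $\pi(\exp tU)=e(t)$, and every unitary representation with this central character is a multiple of it. It is square integrable modulo the center, with formal degree one for our measure:
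\begin{equation}\label{eqn:schur}
\int_G\langle\pi(g)v,w\rangle\overline{\langle\pi(g)v',w'\rangle}\,dg=\langle v,v'\rangle\overline{\langle w,w'\rangle}.
\end{equation}
If $F$ is a Schwartz function on $K$ with $F(g\exp tU)=e(-t)F(g)$, then $\pi(F)=\int_GF(g)\pi(g)\,dg$ has Hilbert--Schmidt norm $\|F\|_{L^2(G)}$. Finally, matrix coefficients of smooth vectors are Schwartz functions. In particular, the lattice sums below converge absolutely and locally uniformly.

\subsection{The decomposition}

We include the short proof of Theorem \ref{thm:decomp}, since it also gives a formula which we need.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:decomp}]
The representation $\rho$ on $L^2(M,\ell)$ is a multiple of $\pi$. For $F$ as above, $\rho(F)$ has kernel $\sum_{\gamma\in\Gamma}F(x^{-1}\gamma y)$. If $F$ is supported close enough to $K_0$, then by compactness of $M$ at most one term is nonzero at each $(x,y)$. Hence
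\[
\|\rho(F)\|_{HS}^2=\vol(M)\|F\|^2=\vol(M)\|\pi(F)\|_{HS}^2,
\]
and the multiplicity is $\vol(M)$.
\end{proof}

For $\phi\in V^\infty$ put $u_\phi=(\theta^1\phi,\dots,\theta^N\phi):K\to\C^N$. By the Sobolev theorem, $\phi\mapsto u_\phi$ is continuous from $V^\infty$ to $C^\infty(P,\C^N)$. Also $u_{\pi(g)\phi}(x)=u_\phi(xg)$.

\begin{lemma}\label{lemma:kernel}
For $\phi,\phi'\in V^\infty$ and $x,y\in K$,
\[
\langle u_\phi(x),u_{\phi'}(y)\rangle=\sum_{\gamma\in\Gamma}\langle\pi(y^{-1}\gamma x)\phi,\phi'\rangle .
\]
\end{lemma}

\begin{proof}
Take $F(g)=\langle\phi,\pi(g)\phi'\rangle$. By \eqref{eqn:schur}, $\pi(F)v=\langle v,\phi'\rangle\phi$. Both sides are therefore the continuous kernel of $\rho(F)$.
\end{proof}

\subsection{Generic windows}

For $\sigma\in K$ define
\[
W(\sigma)=\{w\in\C^N:\ \langle u_\phi(\sigma x),w\rangle=\langle u_\phi(x),w\rangle\text{ for all }\phi\in V^\infty,\ x\in K\},
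\]
and let $\Sigma$ be the set of $\sigma\in K\setminus\Gamma$ with $W(\sigma)\neq0$.

\begin{lemma}\label{lemma:symmetry}
The set $\Sigma$ is countable, and $\dim W(\sigma)\leq N/2$ for $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma$ and let $\Delta=\{\sigma'\in K:W(\sigma')\supset W(\sigma)\}$. This is a closed subgroup which contains $\Gamma$ and $\sigma$ and meets $K_0$ trivially. Its Lie algebra is $\Ad(\Gamma)$-invariant. It is therefore an ideal, because $\Ad(\Gamma)$ is unipotent and the logarithms of lattice elements span $\g$. A nonzero ideal of $\gt$ contains the center $\R U$, so $\Delta$ is discrete.

Thus $\Delta$ is the lift of a lattice of $G$, and it contains $\Gamma$ with finite index $d\geq2$. Each $w\in W(\sigma)$ gives an intertwining map $\phi\mapsto\langle u_\phi,w\rangle$ from $V$ to $L^2(\Delta\backslash K)$. Theorem \ref{thm:decomp}, applied to $\Delta$, gives $\dim W(\sigma)\leq N/d$. Moreover, a positive power of $\sigma$ lies in $\Gamma$, and only countably many elements of $K$ have this property.
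\end{proof}

\begin{theorem}\label{thm:generic}
If $N\geq2n+2$, then $\Phi_\phi$ is an embedding for all $\phi$ in an open dense subset of $V^\infty$.
\end{theorem}

\begin{proof}
Openness holds because embeddings of a compact manifold are stable under $C^1$-small perturbations.

For density, lift points of $G$ to $K$ by a smooth section. Consider three families of linear maps $V^\infty\to\C^N$:
\begin{enumerate}
\item $\phi\mapsto u_\phi(y)-\zeta u_\phi(x)$, for $(x,y,\zeta)$ in the open subset of $G\times G\times\C$ where this map is onto;
\item $\phi\mapsto u_\phi(\sigma x)-u_\phi(x)$, for $\sigma\in\Sigma$ and $x\in G$;
\item $\phi\mapsto Y^Lu_\phi(x)-\zeta u_\phi(x)$, for $x\in G$, $\zeta\in\C$ and $Y$ in the unit sphere of a Euclidean norm on $\g$.
\end{enumerate}
Suppose that $x,y$ lie over distinct points of $M$, and that some $w\neq0$ is orthogonal to $u_\phi(y)-\zeta u_\phi(x)$ for all $\phi$. Replacing $\phi$ by its translates, we see that each function $s=\langle u_\phi,w\rangle$ satisfies $s(yx^{-1}g)=\zeta s(g)$ for all $g$. Comparing suprema gives $\zeta=e(\tau)$ with $\tau$ real, and then $yx^{-1}\exp(-\tau U)\in\Sigma$. So this map is a nonzero multiple of one in family 2. Consequently, if no map in the three families annihilates $\phi$, then $\Phi_\phi$ is everywhere defined (take $\zeta=0$), injective and immersive.

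The maps in family 3 are onto. Otherwise, for some $w\neq0$, all the functions $s=\langle u_\phi,w\rangle$ would satisfy $s(\exp(t\Ad(x)Y)g)=e^{\zeta t}s(g)$. Then $\zeta$ would be imaginary, and the countable set $\Sigma\cup\Gamma$ would contain a nontrivial one-parameter subgroup. The image of a map in family 2 is $W(\sigma)^\perp$. Hence the real ranks in the three families are at least $2N$, $N$ and $2N$, while the parameter spaces have dimensions $4n+2$, $2n$ and $4n+1$. In each case the rank exceeds the dimension.

Let $L_q$ be such a family, with $d$ parameters. Each parameter has a compact neighborhood $C$ with the following property: there are a real subspace $E\subset V^\infty$ of dimension $d+1$ and a real linear map $Q:\C^N\to\R^{d+1}$ such that $QL_q|_E$ is invertible for all $q\in C$. Fix $\phi$. If $v\in E$ and $L_q(\phi+v)=0$, then $v=-(QL_q|_E)^{-1}QL_q\phi$. These $v$ lie in the image of a smooth map of $d$ variables, so they form a null set in $E$. The closed set $\bigcup_{q\in C}\ker L_q$ is therefore nowhere dense. Countably many sets $C$ cover all parameters, and Baire's theorem completes the proof.
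\end{proof}

\begin{lemma}\label{lemma:sharp}
If $n=2$ and $N=4$, then no $\Phi_\phi$ is an embedding.
\end{lemma}

\begin{proof}
The hyperplane class of $\CP^3$ pulls back to $H=[\omega]$, and $\int_MH^2=2N=8$. An embedded image would have degree $8$, so its normal bundle would have Euler class $8H$. Since $M$ is parallelizable, comparing first Pontryagin classes gives $4H^2=64H^2$, which is false.
\end{proof}

\section{Representation theory of $K$ (Part II): triangular realizations}\label{sec:rep2}

In this section we fix a paired basis. The lattice plays no role.

\begin{definition}
A realization of $\pi$ on $L^2(\R^n)$ is \textbf{triangular} if:
\begin{itemize}
\item[(T0)] $(\pi(g)\phi)(x)=\kappa(x,g)\phi(x\cdot g)$, for a smooth action of $K$ on $\R^n$ and a smooth function $\kappa$;
\item[(T1)] for every $l$, every $g\in K_{b_l}$ and every bounded Borel function $\chi$ on $\R$,
\[
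\pi(g)\,\chi(x_l)\,\pi(g)^{-1}=\chi(x_l+y_{b_l}(g));
\]
\item[(T2)] for every $l$ and every $g\in K_{a_l}$,
\[
\pi(g)=A_l(g)\otimes e(p_l\,y_{a_l}(g)\,x_l)\otimes1,
\]
where $A_l(g)$ is a unitary operator in the variables $x_1,\dots,x_{l-1}$.
\end{itemize}
\end{definition}

By (T0), the space $C_c^\infty(\R^n)$ is invariant and consists of smooth vectors.

We build such realizations by Kirillov's induction from a subgroup of codimension one. On $\g$ this amounts to symplectic reduction by a central line (see \cite{BC}). Note that $a_1=1$, and put $b=b_1$, $Z=E_1$ and $X=E_b$. Since $Z$ is central in $\g$ and $\omega$ is closed,
\[
Z^\perp=\operatorname{span}\{E_j:j\neq b\}
\]
contains $[\g,\g]$. So there is a homomorphism $\lambda:K\to\R$ with $\lambda(\exp tX)=t$ whose kernel $H$ has Lie algebra $Z^\perp\oplus\R U$. We denote its differential by $\lambda$ too. In $\gt$ we have
\begin{equation}\label{eqn:AdZ}
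\Ad(g)Z=Z+p_1\lambda(g)U .
\end{equation}
The reduced algebra $\g'=Z^\perp/\R Z$ has the paired basis $\{E_j:j\neq1,b\}$, whose labels we keep. Its circle extension is $K'=H/\exp(\R Z)$. We regard the representation $\pi'$ of $K'$ as a representation of $H$.

\begin{lemma}\label{lemma:induction}
Suppose that $\pi'$ is given in a triangular realization. Let $s:\R\to K_b$ be a smooth curve with $\lambda(s(t))=t$, and put
\[
g_t=s(t)\,g\,s(t+\lambda(g))^{-1}\in H .
\]
Then $(\pi(g)\phi)(t)=\pi'(g_t)\phi(t+\lambda(g))$ is a triangular realization of $\pi$ on $L^2(\R,L^2(\R^{n-1}))$, with $x_1=t$. For $Y\in\gt$,
\begin{equation}\label{eqn:derived}
\begin{split}
(\pi_*(Y)\phi)(t)&=\pi'_*(Y_t)\phi(t)+\lambda(Y)\dot\phi(t),\\
Y_t&=\Ad(s(t))Y-\lambda(Y)\dot s(t)s(t)^{-1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The formula describes $\operatorname{Ind}_H^K\pi'$. By \eqref{eqn:AdZ}, $\exp(zZ)$ acts by multiplication by $e(p_1zt)$. An operator which commutes with the representation is therefore given by a family of operators on $L^2(\R^{n-1})$, indexed by $t$. Commutation with $H$ makes almost all of them scalar, and commutation with $\exp(\R X)$ makes the scalar constant. So the representation is irreducible, and its central character identifies it with $\pi$.

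Property (T0) is clear. For $l=1$, we have just checked (T2), and (T1) holds because $\lambda=y_b$ on $K_b$. For $l\geq2$, both properties follow from those of $\pi'$ and from
\begin{equation}\label{eqn:top}
g\in K_i,\ i\neq1,b\quad\Longrightarrow\quad g_t\in K_i\cap H\ \text{ and }\ y_i(g_t)=y_i(g).
\end{equation}
To verify \eqref{eqn:top}, note that if $i<b$, then $\lambda(g)=0$ and $g_t$ is conjugate to $g$. If $i>b$, then $s$ takes its values in $K_{i-1}$. Finally, \eqref{eqn:derived} is obtained by differentiation.
\end{proof}

\begin{corollary}\label{cor:polynomial}
There is a triangular realization in which every $\pi_*(Y)$, $Y\in\gt$, is a linear combination of operators $D_1\otimes\dots\otimes D_n$ with $D_l\in\{1,x_l,\dots,x_l^c,\partial_{x_l}\}$.
\end{corollary}

\begin{proof}
Use induction from $n=0$, with $s(t)=\exp tX$ at each stage. Since $(\ad X)^{c+1}=0$ on $\gt$, the vector $Y_t=e^{t\ad X}Y-\lambda(Y)X$ is a polynomial in $t$ of degree at most $c$. The step of $\g'$ is at most $c$.
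\end{proof}

\section{Perfect windows}\label{sec:perfect}

\subsection{Profiles}

\begin{lemma}\label{lemma:profile}
Let $m\geq1$ be an integer, let $p>m$, and put $h=1/p$. There are a number $R$ with $mh/2<R<1/2$ and an even function $f\in C_c^\infty(\R)$ of $L^2$-norm one, positive on $(-R,R)$ and zero elsewhere, such that:
\begin{enumerate}
\item for $q\in\Z\setminus\{0\}$ and $0\leq j<m$,
\[
\int x^jf(x)^2e(pqx)\,dx=0\quad\text{and}\quad\int f'(x)f(x)e(pqx)\,dx=0;
\]
\item if $m\geq2$, the ratio $\varrho(x)=f(x+h)^2/f(x)^2$ is strictly decreasing on $(-R,R-h)$.
\end{enumerate}
\end{lemma}

We call $f$ a \emph{profile} of order $m$ and frequency $p$.

\medskip
\begin{proof}
Choose $0<\eta<h/2$ with $R:=mh/2+\eta<1/2$. Let $B$ be the $m$-fold convolution of $p\,1_{[-h/2,h/2]}$. Let $\epsilon$ be the bump function of integral one which is proportional to $\exp(-1/(\eta^2-x^2))$ on $(-\eta,\eta)$. Put $w=B*\epsilon$ and $f=\sqrt w$.

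For $0<\alpha<1$ we have $|\epsilon^{(j)}|\leq C_{j,\alpha}\epsilon^\alpha$. Jensen's inequality then gives $|w^{(j)}|\leq C_{j,\alpha}w^\alpha$. On $(-R,R)$, each derivative of $f$ is a linear combination of terms
\[
w^{1/2-r}w^{(j_1)}\cdots w^{(j_r)}=O(w^{1/2-r(1-\alpha)}).
\]
Taking $\alpha$ close to $1$ shows that these tend to zero at $\pm R$. So $f$ is smooth.

The Fourier transform of $B$, and hence that of $w$, vanishes to order at least $m$ at each $pq\neq0$. Since $2ff'=w'$, this proves the first statement.

Convolutions of log-concave functions are log-concave \cite{Prekopa}, so $(\log w)'$ is nonincreasing. Hence so is $\log\varrho(x)=\int_x^{x+h}(\log w)'$. If $\varrho$ were constant on an interval, then $w$ would be of the form $Ce^{ax}$ on an interval of length $h$. As $2\eta<h$, that interval contains a subinterval at distance more than $\eta$ from the knots of $B$. There $w$ is a polynomial of degree exactly $m-1\geq1$, which is a contradiction.
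\end{proof}

\subsection{Orthogonality}

Suppose that all pivots exceed $m$. In a triangular realization, the \emph{product window of order $m$} is
\[
\psi=f_1\otimes\dots\otimes f_n,
\]
where $f_l$ is a profile of order $m$ and frequency $p_l$, with support $[-R_l,R_l]$.

\begin{lemma}\label{lemma:vanish}
Let $\phi=\bigotimes\phi_l$ and $\phi'=\bigotimes\phi_l'$ be product functions. Let $g\in K_i$, with $y_i(g)=q\in\Z\setminus\{0\}$. Then $\langle\pi(g)\phi,\phi'\rangle=0$ in each of the following cases:
\begin{enumerate}
\item $i=b_l$, and $\phi_l,\phi'_l$ are supported in $[-R_l,R_l]$;
\item $i=a_l$, and $\int\phi_l\overline{\phi_l'}\,e(p_lqx)\,dx=0$.
\end{enumerate}
In particular, a product window satisfies $\langle\pi(g)\psi,\psi\rangle=0$ for all $g\in S$.
\end{lemma}

\begin{proof}
In the first case, (T1) and $2R_l<1$ show that $\pi(g)\phi$ and $\phi'$ have disjoint supports. In the second, (T2) shows that the integral is a factor of the inner product.
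\end{proof}

To control the connection we need the first-order version of this vanishing:
\begin{equation}\label{eqn:first order}
\langle\pi(g)\pi_*(Y)\psi,\psi\rangle=0\qquad\text{for all }g\in S,\ Y\in\gt .
\end{equation}
For a unit window $\psi$, define its \emph{mean} $\xi_\psi\in\Omega$ by $\langle\pi_*(Y)\psi,\psi\rangle=2\pi i\,\xi_\psi(Y)$.

\begin{lemma}\label{lemma:criterion}
Suppose that the basis is adapted to $\Gamma$, and that a unit window $\psi$ satisfies \eqref{eqn:first order}. If $\xi_\psi=\beta$, then $\psi$ is perfect. In any case, some translate $\pi(g)\psi$ is perfect.
\end{lemma}

\begin{proof}
For $\gamma\neq1$ we have $x^{-1}\gamma x\in S$. So Lemma \ref{lemma:kernel} gives
\[
\langle Y^Lu_\psi(x),u_\psi(x)\rangle=\sum_{\gamma}\langle\pi(x^{-1}\gamma x)\pi_*(Y)\psi,\psi\rangle=2\pi i\,\xi_\psi(Y).
\]
If $\xi_\psi=\beta$, the cases $Y=U$ and $Y\in\g$ are the two identities \eqref{eqn:perfect}. Since $S$ is invariant under conjugation, every translate of $\psi$ satisfies \eqref{eqn:first order}. The mean of $\pi(g)\psi$ is $\xi_\psi\circ\Ad(g^{-1})$, and this equals $\beta$ for some $g$ because $\Omega$ is a single orbit.
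\end{proof}

\begin{theorem}\label{thm:first order}
Fix a paired basis. Let $m=c+1$, or let $m=2$ if the flag is self-dual. If all pivots exceed $m$, there is a triangular realization whose product window of order $m$ satisfies \eqref{eqn:first order}.
\end{theorem}

\begin{proof}
For $m=c+1$, use the realization of Corollary \ref{cor:polynomial}. Then $\pi_*(Y)\psi$ is a combination of products whose $l$-th factor is $f_l'$ or $x^jf_l$ with $j<m$. The claim follows from Lemmas \ref{lemma:profile} and \ref{lemma:vanish}.

Now suppose that the flag is self-dual. The idea is to choose the curve $s$ so that it traces a straight line in $\Omega$; then only moments of order zero and one occur.

We use induction on $n$, the case $n=0$ being empty. The flag of $\g'$ is again self-dual, so $\pi'$ has a triangular realization in which $\psi'=f_2\otimes\dots\otimes f_n$ satisfies \eqref{eqn:first order}. Pull $\xi_{\psi'}$ back to the Lie algebra of $H$ and extend it to a point $\xi\in\Omega$. Thus $\xi(Z)=0$. Choose $\xi_1\in\gt^*$ with $\xi_1(U)=0$ and $\xi_1(Z)=p_1$. Since $G$ acts simply transitively on $\Omega$, there is a smooth curve $s:\R\to K$ with
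\[
\xi\circ\Ad(s(t))=\xi+t\xi_1 .
\]
Evaluating on $Z$ and using \eqref{eqn:AdZ} gives $\lambda(s(t))=t$. After multiplying $s$ by a suitable curve in $K_0$, we may also assume that $\xi(\dot ss^{-1})=0$. Self-duality gives $b_1=2n$, so $K_{b_1}=K$ and Lemma \ref{lemma:induction} applies to $s$.

In the resulting realization $\psi(t)=f_1(t)\psi'$, and
\begin{equation}\label{eqn:Ypsi}
(\pi_*(Y)\psi)(t)=f_1(t)\,\pi'_*(Y_t)\psi'+\lambda(Y)\dot f_1(t)\,\psi' .
\end{equation}
Let $g\in K_i$, with $y_i(g)=q\in\Z\setminus\{0\}$. There are three cases.

If $i=2n$, then $\pi(g)\pi_*(Y)\psi$ and $\psi$ have disjoint supports in $t$.

If $1<i<2n$, then $\lambda(g)=0$. By \eqref{eqn:top}, the image of $g_t$ lies in the set \eqref{eqn:S} for $K'$. By \eqref{eqn:Ypsi} and the induction hypothesis, applied to $Y_t$ and to $U$, the vector $\pi'(g_t)(\pi_*(Y)\psi)(t)$ is orthogonal to $\psi'$ for every $t$.

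If $i=1$, then $\pi(g)$ is a constant multiple of $e(p_1qt)$. Our choice of $s$ gives $\xi(Y_t)=\xi(Y)+t\xi_1(Y)$. So $\langle\pi(g)\pi_*(Y)\psi,\psi\rangle$ is a constant multiple of
\[
\int\Big(2\pi i\big(\xi(Y)+t\xi_1(Y)\big)f_1(t)^2+\lambda(Y)\dot f_1(t)f_1(t)\Big)e(p_1qt)\,dt,
\]
which vanishes because $f_1$ has order two.
\end{proof}

\subsection{Separation of points}

It remains to prove that $\Phi_\psi$ is injective. We reduce this to the following statement about one profile.

\begin{lemma}\label{lemma:circle}
Let $f$ be a profile of order $m\geq2$ and frequency $1/h$. Let $\nu,\nu'$ be nonzero, positive, $h$-periodic Radon measures on $\R$. If $\mu=f^2\nu$ and $\mu'=f(\cdot-\alpha)^2\nu'$ have the same image in $\R/\Z$, then $\alpha\in\Z$.
\end{lemma}

\begin{proof}
Suppose not. After translating $\mu'$ by an integer we have $0<\alpha<1$. The intervals $J=(-R,R)$ and $J+\alpha$ both inject into $\R/\Z$. Put
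\[
J_-=J\cap(J+\alpha-1),\qquad J_+=J\cap(J+\alpha).
\]
The intervals $J_-$, $J_+$, $J_-+1$ are disjoint (possibly empty) and lie in this order. By hypothesis, $\mu$ is concentrated on $J_-\cup J_+$, and $\mu'$ on $J_+\cup(J_-+1)$. The two measures agree on $J_+$, and translation by $1$ carries $\mu|_{J_-}$ to $\mu'|_{J_-+1}$.

Let $D=\{x:x,x+h\in J_+\}$. On $D$, the pullback of $\mu$ under $x\mapsto x+h$ is $\varrho(x)\mu$, and that of $\mu'$ is $\varrho(x-\alpha)\mu'$. These pullbacks agree, while $\varrho$ is strictly decreasing. So $D$ is null for $\mu$ and $\mu'$, hence for $\nu$ and $\nu'$. The same argument, with $\alpha-1$ in place of $\alpha$, shows that $\{x:x,x+h\in J_-\}$ is $\nu$-null and that its translate by $1$ is $\nu'$-null.

Every coset of $h\Z$ meets $J$ at least twice, because $2R>2h$. Thus, apart from a $\nu$-null union of cosets, each coset meets $J$ in exactly two points, $x\in J_-$ and $x+h\in J_+$. Translation by $h$ therefore carries $\nu|_{J_-}$ to $\nu|_{J_+}$, and both are nonzero. In the same way, it carries $\nu'|_{J_+}$ to $\nu'|_{J_-+1}$.

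It follows that the nonempty bounded set $\operatorname{supp}(\mu|_{J_-})$ is invariant under translation by $2h-1$. This is impossible, since $2h<1$.
\end{proof}

\begin{theorem}\label{thm:injective}
Suppose that the basis is adapted to $\Gamma$. If $\psi$ is a product window of order $m\geq2$ in any triangular realization, then $|u_\psi|=1$ and $\Phi_\psi$ is injective.
\end{theorem}

\begin{proof}
Lemmas \ref{lemma:kernel} and \ref{lemma:vanish} give $|u_\psi|=1$. Suppose that $x,xg\in K$ lie over distinct points of $M$ with the same image under $\Phi_\psi$. Put $\Lambda=x^{-1}\Gamma x$ and $\Lambda_j=\Lambda\cap K_j$. Choose $g$ in its coset $\Lambda g$ so that $g\in K_i$ with $i$ minimal. Then $i\geq1$, and $a:=y_i(g)$ is not an integer, since $y_i(\Lambda_i)=\Z$. We will show that $a\in\Z$.

\smallskip
\emph{Step 1: a semidefinite form.} On $C_c^\infty(\R^n)$ put
\[
(\phi,\phi')=\sum_{\gamma\in\Lambda_i}\langle\pi(\gamma)\phi,\phi'\rangle .
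\]
Let $(\cdot,\cdot)'$ be the corresponding form for $g^{-1}\Lambda_ig$, so that $(\phi,\phi')'=(\pi(g)\phi,\pi(g)\phi')$. These forms are positive semidefinite. Indeed, $(\phi,\phi)$ is the limit of $|\mathcal F|^{-1}\|\sum_{\gamma\in\mathcal F}\pi(\gamma)\phi\|^2$ along F{\o}lner sets $\mathcal F$ of the nilpotent group $\Lambda_i$.

By Lemma \ref{lemma:vanish}, $(\psi,\psi)=(\pi(g)\psi,\pi(g)\psi)=1$. If $\gamma\in\Lambda\setminus\Lambda_i$, then $\gamma g\in S$. So Lemma \ref{lemma:kernel} gives
\[
\zeta:=(\pi(g)\psi,\psi)=\langle u_\psi(xg),u_\psi(x)\rangle,\qquad|\zeta|=1 .
\]
Hence $\pi(g)\psi-\zeta\psi$ lies in the kernel of the form.

Let $T$ be a bounded operator which commutes with $\pi(\Lambda_i)$, and suppose that $T$ and $T^*$ preserve $C_c^\infty(\R^n)$. Then $(T\phi,\phi')=(\phi,T^*\phi')$, so $T$ preserves the kernel. Therefore
\begin{equation}\label{eqn:T}
(\pi(g)^{-1}T\pi(g)\psi,\psi)'=(T\pi(g)\psi,\pi(g)\psi)=(T\psi,\psi).
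\end{equation}

\smallskip
\emph{Step 2: reduction to one variable.} Let $\{a_l,b_l\}$ be the pair containing $i$. Write $f=f_l$, $R=R_l$ and $h=1/p_l$. For $v\in C_c^\infty(\R)$, let $\psi[v]$ be $\psi$ with its $l$-th factor replaced by $v$. Put $\psi_<=f_1\otimes\dots\otimes f_{l-1}$. By (T2),
\[
\sum_{\gamma\in\Lambda_{a_l}}\langle\pi(\gamma)\psi[v_1],\psi[v_2]\rangle=L(v_1\overline{v_2}),
\]
where
\[
L(w)=\sum_{\gamma\in\Lambda_{a_l}}\langle A_l(\gamma)\psi_<,\psi_<\rangle\int w(t)\,e(p_ly_{a_l}(\gamma)t)\,dt .
\]
Every $w\in C_c^\infty(\R)$ has the form $v_1\overline{v_2}$, so $L$ is a well-defined linear functional on $C_c^\infty(\R)$. It is invariant under translation by $h$, and $L(|v|^2)\geq0$ as in Step 1.

If $w\geq0$, take a real cutoff $\chi$ which equals $1$ on the support of $w$. For $\varepsilon>0$ we have $w+\varepsilon\chi^2=(\chi\sqrt{w+\varepsilon})^2$, and letting $\varepsilon\to0$ gives $L(w)\geq0$. So $L$ is integration against a positive $h$-periodic Radon measure $\nu$, which is nonzero because $L(f^2)=1$. We obtain
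\begin{equation}\label{eqn:nu}
(\psi[v],\psi)=\int vf\,d\nu .
\end{equation}
If $i=a_l$, this holds for all $v$. If $i=b_l$, it holds for $v$ supported in $[-R,R]$, because the terms with $\gamma\in\Lambda_{b_l}\setminus\Lambda_{a_l}$ then vanish by Lemma \ref{lemma:vanish}. The form $(\cdot,\cdot)'$ gives a measure $\nu'$ in the same way.

\smallskip
\emph{Step 3: the case $i=a_l$.} Let $T$ be the operator which replaces $x_l$ by $x_l+h$. By (T2), it commutes with $\pi(\Lambda_i)$, and $\pi(g)^{-1}T\pi(g)=e(a)T$. So \eqref{eqn:T} and \eqref{eqn:nu} give
\[
e(a)\int f(t+h)f(t)\,d\nu'(t)=\int f(t+h)f(t)\,d\nu(t).
\]
The integrand is nonnegative, and it is positive on an interval of length $2R-h>h$. Both integrals are therefore positive, and $a\in\Z$.

\smallskip
\emph{Step 4: the case $i=b_l$.} Let $T=\chi(x_l)$, where $\chi$ is any smooth function of period $1$. By (T1), it commutes with $\pi(\Lambda_i)$, and $\pi(g)^{-1}T\pi(g)=\chi(x_l-a)$. So
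\[
\int\chi(t-a)f(t)^2\,d\nu'(t)=\int\chi(t)f(t)^2\,d\nu(t).
\]
Lemma \ref{lemma:circle}, with $\alpha=-a$ and a translate of $\nu'$, gives $a\in\Z$.
\end{proof}

\subsection{Proofs of the main results}

We now return to level $k$, where the pivots are $kp_l$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first case there is an adapted paired basis with $kp_l>c+1$ for all $l$. In the second, Lemma \ref{lemma:integer} gives one with a self-dual flag and $kp_l\geq3$ for all $l$. In both cases, Theorem \ref{thm:first order} provides a product window $\psi$ of order at least two which satisfies \eqref{eqn:first order}.

By Lemma \ref{lemma:criterion}, some $\pi(g)\psi$ is perfect. The map $\Phi_{\pi(g)\psi}$ is $\Phi_\psi$ composed with a right translation of $M$, so it is injective by Theorem \ref{thm:injective}. It is an immersion because it pulls $\omega_{FS}$ back to $k\omega$. The assertion on self-dual flags is proved in the Appendix.
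\end{proof}

If only $k\delta(M)>1$, a product window of order one still satisfies the first identity in \eqref{eqn:perfect}, by Lemmas \ref{lemma:kernel} and \ref{lemma:vanish}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
The second assertion is Theorem \ref{thm:generic}. By Theorem \ref{thm:decomp}, $\vol(M)$ is a positive integer. So $N_k\geq3^n\geq2n+2$ when $k\geq3$ and $n\geq2$. The case $n=1$ is covered by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KT}]
The bundle of \cite{KU} prequantizes twice an integral form of volume one on a two-step nilmanifold. So $N_k=4k^2$ and $c=2$, and $\delta(M)\geq2$ by Lemma \ref{lemma:integer}. Apply the first case of Theorem \ref{thm:main} for $k\geq2$, and Lemma \ref{lemma:sharp} for $k=1$.
\end{proof}

\subparagraph{Example}
We verify the example of the Introduction. In the coordinates of \cite{KU}, the group $K$ consists of the $(x,y,z,t,v)$ with $v\in\R/\Z$. The product of two such elements is
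\[
(x+x',\ y+y',\ z+z'-yx',\ t+t',\ v+v'+zx'-\tfrac12yx'^2+ty').
\]
The integer lattice lifts to $K$ by setting $v=z/2$. The representation of level $k$ is
\[
(\pi(x,y,z,t,v)\phi)(q,r)=e\big(k[v+yr-z(q+x)-\tfrac12y(q+x)^2]\big)\,\phi(q+x,r+t).
\]
For each coset $O\subset B_k$, summation over $O$ is a $\Gamma$-invariant functional. So we may put $(\theta^O\phi)(g)=\sum_{(q,r)\in O}(\pi(g)\phi)(q,r)$. Integrating first in $z$ and then in $y$ shows that these $k^2$ maps are isometries with orthogonal images.

Let $X_1,X_2,X_3,T$ be the coordinate directions of $x,y,z,t$ at the identity. Then $(-X_3,X_2,T,X_1)$ is an adapted paired basis. The realization is triangular in the variables $x_1=q$ and $x_2=r-q^2/2$, in which
\begin{align*}
\pi_*(X_1)&=\partial_{x_1}-x_1\partial_{x_2},&\pi_*(X_2)&=2\pi ikx_2,\\
\pi_*(X_3)&=-2\pi ikx_1,&\pi_*(T)&=\partial_{x_2}.
\end{align*}
Let $f$ be a profile of order two and frequency $k\geq3$. Since the coefficients above have degree at most one, $\psi=f(x_1)f(x_2)$ satisfies \eqref{eqn:first order} by Lemma \ref{lemma:vanish}. Since $f$ is real and even, $\langle\pi_*(Y)\psi,\psi\rangle=0$ for $Y\in\g$. So $\psi$ is perfect by Lemma \ref{lemma:criterion}, and $\Phi_\psi$ is an embedding by Theorem \ref{thm:injective}. Its $\vartheta$-functions, restricted to $v=0$, are the sums \eqref{eqn:example}.\hfill$\square$

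\section{Appendix: Self-dual flags}

We prove the last assertion of Theorem \ref{thm:main}.

We may assume that $\omega$ is rational. Indeed, the preimage of $\Gamma$ in $\widetilde G$ is a lattice, and it gives $\gt$ a rational structure. A rational point of $\Omega$ has the form $\beta\circ\Ad(g)$, and then the form $\omega(\Ad(g)\cdot,\Ad(g)\cdot)$ is rational. A flag of ideals is self-dual for this form if and only if it is self-dual for $\omega$. From now on all vectors and subspaces are rational.

\paragraph{Two-step and graded algebras}
Suppose that $\g$ has a central series which is closed under $\perp$. Refine its isotropic members to a complete flag of a Lagrangian subspace, and add the orthogonal spaces. Each new subspace lies between two consecutive members of the series, so it is an ideal. The resulting flag is self-dual.

If $c\leq2$, apply this to $0\subset[\g,\g]\subset[\g,\g]^\perp\subset\g$. The middle inclusion holds because central vectors are orthogonal to $[\g,\g]$. If $\g=\bigoplus_{j\geq1}\g(j)$ is graded and $\omega$ pairs $\g(j)$ only with $\g(d-j)$, apply it to the ideals $\bigoplus_{j\geq i}\g(j)$.

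\paragraph{Dimensions four and six}
It is enough to find isotropic ideals $\g_1\subset\dots\subset\g_{n-1}$ whose orthogonal spaces are ideals. For then Engel's theorem gives an $n$-dimensional ideal between $\g_{n-1}$ and $\g_{n-1}^\perp$, and it is automatically Lagrangian. Take $\g_1=\R Z$ with $Z$ central, so that $\g_1^\perp\supset[\g,\g]$. This settles dimension four.

In dimension six, choose $X\notin Z^\perp$. Let $D$ be the nilpotent derivation of $\g'=Z^\perp/\R Z$ induced by $\ad X$. We look for a nonzero central $A\in\g'$ with
\[
DA=0\quad\text{and}\quad\omega(A,D\g')=0 .
\]
The preimage $\g_2$ of $\R A$ is then an isotropic ideal. Also $\g_2^\perp\supset[\g,\g]$, because $[\g,\g]$ maps onto $[\g',\g']+D\g'$.

Closedness of $\omega$ gives $\omega([X,u],v)+\omega(u,[X,v])=\omega(X,[u,v])$ in $\g$. Applying this twice, we find that for commuting $u,v\in\g'$,
\begin{equation}\label{eqn:D}
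\omega(D^2u,v)+2\omega(Du,Dv)+\omega(u,D^2v)=0 .
\end{equation}
Equations of this kind are used in \cite{BC} to find Lagrangian ideals. There are three nilpotent Lie algebras of dimension four, and we treat them in turn.

Suppose that $\g'$ is abelian. If $D=0$, any $A\neq0$ will do. Otherwise let $r\geq1$ be maximal with $D^r\neq0$. By \eqref{eqn:D}, the numbers $(-1)^j\omega(D^ju,D^{r+1-j}v)$, $0\leq j\leq r+1$, form an arithmetic progression. Its first and last terms vanish, so all terms do. Any $A=D^ru\neq0$ therefore works.

Suppose that $\g'$ is the sum of a Heisenberg algebra and a line. Its center $\mathfrak z$ is two-dimensional, and it contains the line $[\g',\g']$, to which it is orthogonal. So $\mathfrak z$ is Lagrangian. Moreover, $D^2=0$ on $\mathfrak z$ and on $\g'/\mathfrak z$. If $Du\neq0$ for some $u\in\mathfrak z$, then $A=Du$ works, by \eqref{eqn:D}. If $D\mathfrak z=0$, take any $A\neq0$ orthogonal to the proper subspace $\mathfrak z+D\g'$.

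Finally, suppose that the nonzero brackets of $\g'$ are $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. Take $A=e_4$. It spans the center, so $DA=0$. Closedness of $\omega$ gives $A^\perp=\operatorname{span}\{e_2,e_3,e_4\}$, which is the centralizer of $[\g',\g']$. This hyperplane is $D$-invariant, and it contains $D\g'$ because $D$ is nilpotent.

\end{document}
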